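\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\St{\mathbb S}\def\Dm{\mathbb D}
\def\vol{{\rm vol}}\def\eps{\varepsilon}
\def\g{\gamma}\def\G{\Gamma}\def\La{\Lambda}\def\s{\sigma}
\def\head#1{\bigskip\noindent{\bf #1}\ }
\def\endpf{\hfill$\blacksquare$}\def\enddf{\hfill$\blacktriangle$}

\title{Pure phases of a WR model with $q\le 4$ particle types:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the continuum Widom--Rowlinson model with $q\le4$ particle types, unequal hard-core diameters and equal large fugacities. The classification of pure phases stated by Mazel, Suhov and Stuhl is proved, without polymer expansions, for all collections of diameters outside an explicit exceptional family. On that family their rule selects the wrong types, and we give a counterexample to their theorem. The same proof yields the correct classification there.
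\end{abstract}

\section{Introduction}

{\bf 1.1. Preliminaries.} In the Widom--Rowlinson (WR) model \cite{WR}, particles in $\R^d$ carry types, and only unlike particles interact. We take $q$ types with a common fugacity $z$, and forbid particles of types $i\ne j$ to be at distance $\le D(i,j)$. The diameters $D(i,j)=D(j,i)\in(0,\infty)$ form a collection $\Dm$, assumed to satisfy
\begin{equation}\label{tri}
D(i,j)<D(i,l)+D(l,j)\qquad\hbox{for distinct } i,j,l .
\end{equation}

For symmetric models, phase coexistence at large $z$ goes back to Ruelle \cite{R}; see \cite{GH} for general $q$. Non-symmetric models were brought within the Pirogov--Sinai theory \cite{PS,Z} in \cite{BKL}. That theory leaves open which phases occur at prescribed fugacities. For $q\le 4$ and equal fugacities, Mazel, Suhov and Stuhl \cite[Theorem 1.1]{MSS} answered that the phases correspond to the types with lexicographically smallest diameters; a lattice version was announced in \cite{MSSZ}. Their argument, the only one we know of, follows the method of dominant ground states \cite{BS}. It uses polymer expansions for restricted and for full ensembles, a summation over trees of contours, and an induction over annuli.

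Our proof rests on one inequality: {\it a stable boundary condition maximizes the partition function}, with no surface correction (Proposition 4.1). A property of this kind is mentioned in \cite[Section 2.3]{MSS} as desirable but unverified. To prove it, we permute the types so that an unstable sea becomes a stable one, and erase the external contours that obstruct the permutation. The resulting configuration lacks a certain small defect, which we call a mark. Marks occur independently, and their absence pays for the erased contours. No free energies are needed.

The comparison also shows that \cite[Theorem 1.1]{MSS} needs a correction. Let $v(r)$ be the volume of a ball of radius $r$, and take
\begin{equation}\label{ex}
\begin{gathered}
D(1,2)=D(1,3)=D(2,4)=D(3,4)=1,\\ D(1,4)=1.8,\qquad D(2,3)=1.9 .
\end{gathered}
\end{equation}
The lexicographic rule prefers type 1 to type 2 because a sea of type 1 admits an impurity of radius $1.8$ rather than $1.9$. This is a gain of order $e^{-zv(1.8)}$. But a sea of type 2 lets its two kinds of impurities of radius 1 come within distance $1.8$ of each other, rather than $1.9$. This gain exceeds $e^{-2zv(1)}$, which is far larger. Such pairs are overlooked in the third inequality of \cite[Lemma 3.4]{MSS}.

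Several ingredients are borrowed. Labelled contours and induction on the volume come from \cite{PS,Z}, and the division into small and large contours from \cite{Z,BS,MSS}. The bound \eqref{kraft} is an elementary form of Zahradn\'\i k's main lemma (\cite{Z}; see also \cite[Lemma 3.2]{BI}). The surface-against-volume argument in Section 5 is also from \cite{Z}. Lemma 4.2 is a disagreement argument in the manner of \cite{vdB}. The screening in Section 2.1 and Lemma 3.1(a) were observed in \cite{MSS}. All of these are proved below.

\head{1.2. The model and the results.} Let $a$ and $b$ be the smallest and the largest diameter. A configuration obeying all exclusions is {\it admissible}. A {\it DLR measure} is a law on admissible configurations with the following property: given the configuration outside a bounded set, the configuration inside consists of $q$ independent Poisson processes of rate $z$, conditioned on admissibility of the whole. It is {\it shift-periodic} if it is invariant under a full-rank lattice of shifts.

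Fix any $R<a/(2d)$ and divide $\R^d$ into cubic {\it cells} of side $R$. Let $\La=[-L,L]^d$ be a union of cells. As in \cite{MSS}, $\mu_\La(\,\cdot\,\|\,i)$ is the Poisson law conditioned on two requirements: the configuration is admissible in $[-L-2R,L+2R]^d$, and each cell of this cube outside $\La$ contains a particle of type $i$.

List the diameters $D(i,l)$, $l\ne i$, in non-decreasing order. Write $i\succ j$ if the list of $i$ is lexicographically smaller than that of $j$. The set $\St$ of types with the smallest list is the set defined in \cite{MSS}. For distinct $j,k,l$, let $U_j(k,l)$ be the volume of the union of two balls of radii $D(j,k)$ and $D(j,l)$ whose centres are $D(k,l)$ apart.

\head{Definition 1.1.} The collection $\Dm$ is {\it exceptional} if $q=4$ and, for some numbering of the types,
\begin{equation}\label{exc}
\begin{gathered}
D(1,3)=D(2,4),\qquad D(1,4)<D(2,3),\qquad U_2(1,4)\le v(D(1,4)),\\ D(1,2)\le D(3,4).
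\end{gathered}
\end{equation}
By \eqref{tri}, the third condition forces $D(1,2)<D(1,4)$ and $D(1,3)<D(1,4)$. Hence $\St=\{1\}$ if $D(1,2)<D(3,4)$, and $\St=\{1,4\}$ otherwise. In these two cases put $\St^*=\{2\}$ and $\St^*=\{2,3\}$, respectively. For non-exceptional $\Dm$ put $\St^*=\St$. The types in $\St^*$ are called {\it stable}.\enddf

\head{Theorem 1.1.} {\sl Let $d\ge2$ and $q\in\{2,3,4\}$, and assume \eqref{tri}. There is $z_0<\infty$ such that the following holds for all $z\ge z_0$.

{\rm(I)} For $i\in\St^*$, the measures $\mu_\La(\,\cdot\,\|\,i)$ converge, as $\La\nearrow\R^d$, to a shift-invariant, ergodic, exponentially mixing DLR measure $\mu_i$. These measures are distinct. The $\mu_i$-probability that a given cell contains a particle of type $i$ tends to $1$ as $z\to\infty$.

{\rm(II)} Every shift-periodic DLR measure is a convex combination of the $\mu_i$, $i\in\St^*$.}

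\head{Corollary 1.2.} {\sl With $\St$ in place of $\St^*$, that is, as stated in \cite[Theorem 1.1]{MSS}, the theorem is false for the collection \eqref{ex}.}

\head{Proof.} This collection satisfies \eqref{tri}. It is exceptional because $U_2(1,4)<2v(1)<v(1.8)$. Thus $\St=\{1,4\}$ and $\St^*=\{2,3\}$. The transposition $(23)$ preserves $\Dm$ and the boundary condition 1, and it exchanges $\mu_2$ with $\mu_3$. By (II), a shift-invariant limit of $\mu_\La(\,\cdot\,\|\,1)$ must equal $\frac12(\mu_2+\mu_3)$, which is not ergodic.\endpf

\head{Remark 1.1.} For non-exceptional $\Dm$, in particular for $q=2,3$, Theorem 1.1 is the full statement of \cite[Theorem 1.1]{MSS}. For every exceptional $\Dm$ it shows that no type from $\St$ prevails in a pure phase, contrary to \cite[Section 4.2]{MSS}. Which limit an unstable boundary condition generates is a separate question, the subject of \cite[Theorem 1.2]{MSS}, and we do not treat it.\enddf

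\bigskip
Sections 2 and 3 prepare the inequality for partition functions. Section 4 proves it and constructs the measures $\mu_i$. Section 5 proves (II) and the invariance of $\mu_i$ under all shifts.

\section{Contours: definitions and basic properties}

In this section we rewrite the model as a spin system and introduce its contours. Throughout, $O(\cdot)$ and $o(\cdot)$ refer to $z\to\infty$ unless stated otherwise.

\head{2.1. Cells and blocks.} Rescale so that $R=1$; then $b\ge a>2d$. Fix an integer $\ell>8b$ with $(\ell-8b)^d\ge\frac34\ell^d$. Group the cells into cubic {\it blocks} of side $\ell$, indexed by $\Z^d$. Cells and blocks are closed, and two sets {\it touch} if they intersect. A set $A$ of blocks is identified with its union, and $|A|$ is the number of its blocks.

In an admissible configuration each cell is either empty or has a single type, and touching cells cannot have different types. Let $\nu_k$ be the law of a Poisson process of type $k$ in a cell, conditioned to be non-empty. The Poisson law in a cell, restricted to configurations with at most one type, is proportional to
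$$\nu=t\,\delta_\varnothing+\nu_1+\dots+\nu_q,\qquad t=(e^z-1)^{-1}.$$
For a finite set $W$ of cells, put
$$\rho_j^W={\bf 1}_{\rm admissible}\;\nu^{\otimes W}\otimes\nu_j^{\otimes W^c},\qquad Z_j(W)=\rho_j^W(1),\qquad \mu_j^W=\rho_j^W/Z_j(W).$$
If $W'\subset W$, then $\rho_j^{W'}$ is the restriction of $\rho_j^W$ to the event that all cells outside $W'$ have type $j$. So $Z_j(W)\ge Z_j(W')\ge1$.

Let $W^+$ consist of the cells at distance $\le b$ from $W$. All its points are within $2b$ of $W$. Suppose $W_1,\dots,W_m$ are at mutual distances $\ge\ell$, as non-touching sets of blocks are. Then the $W_k^+$ are disjoint, and each constraint involves only one of them. Therefore
\begin{equation}\label{prod}
\rho_j^{W_1\cup\dots\cup W_m}\ \hbox{ is the product of the }\ \rho_j^{W_k},
\end{equation}
the $k$-th factor describing the configuration in $W_k^+$.

The measures $\mu_j^\La$ and $\mu_\La(\,\cdot\,\|\,j)$ agree on $\La=[-L,L]^d$, because the cells outside $[-L-2,L+2]^d$ impose no further constraint. Indeed, let a ball of radius $D\ge a$ centred at $p\in\La$ reach such a cell, say $p_1+D\ge L+2$. Since $(D-1)^2+d-1\le D^2$, the ball contains the first cell outside $\La$ in direction $e_1$ from $p$, and this cell has type $j$.

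\head{2.2. Contours.} A block is {\it $k$-full} if all its cells have type $k$. A block that is not full contains an empty cell, and touching full blocks have the same type. Consider an admissible configuration in which all but finitely many blocks are $j$-full.

\head{Definition 2.1.} A {\it contour} is a connected component $\g$ of the set of non-full blocks. The finite components of the set of blocks outside $\g$ are its {\it holes}, and $V(\g)$ is the union of $\g$ and its holes. A contour is {\it external} if it lies in no hole. The lexicographically first block of $V(\g)$, which belongs to $\g$, is the {\it root} of $\g$.\enddf

\bigskip
We use the unicoherence of $\R^d$: if two closed connected sets cover $\R^d$, then their intersection is connected (see \cite[\S57]{K}, and \cite{T} for discrete versions). Apply this to a component $I$ of the blocks outside $\g$ and to the union of all other blocks. It shows that the blocks of $I$ touching $\g$ form a connected set. They are full, so they share a type, the {\it label} of $I$.

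Distinct contours do not touch. Hence {\it any two sets among all the holes and all the $V(\g)$ are either nested or non-touching}. A path entering $V(\g)$ and leaving it again does so through blocks with the same label. So all blocks outside $\bigcup_\g V(\g)$ are $j$-full.

For a set $I$ of blocks, let $I^\circ$ consist of the blocks that touch only blocks of $I$. Let $J(\g)$ be the union of $I^\circ$ over the holes $I$ of $\g$. A {\it domain} is a finite set of blocks whose complement is connected. If $I$ is a hole, then $I^\circ$ is a domain. If a domain contains $\g$, it contains $V(\g)$.

Let $\rho_{j,\g}$ be the restriction of $\rho_j^{V(\g)}$ to the event that $\g$ is a contour. Put
$$\eps=\ell^d\,t\,(q+1)^{\ell^d}(eq)^{3^d}=O(e^{-z}).$$
The number of connected sets of $m$ blocks containing a given block is at most exponential in $m$, and $V(\g)$ fits in a cube of side $|\g|$ blocks. So, for fixed $K$ and $n\ge1$,
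\begin{equation}\label{count}
\sum_{\g:\ 0\in V(\g),\ |\g|\ge n}(K\eps)^{|\g|}=O(e^{-nz}).
\end{equation}
Fix an integer $M\ge2v(b)$. A contour is {\it small} if $|\g|\le M$, and {\it large} otherwise.

\section{Small contours}

The purpose of this section is to attach to each unstable type a stable type, a permutation and a mark, and to show that the mark outweighs all contours obstructing the permutation.

\head{3.1. Comparison of two types.} Suppose $1\succ2$. Delete the common entry $D(1,2)$ from both lists and, if $q=4$, number the other types so that $D(1,3)\le D(1,4)$. Then one of the following holds:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(A)] $D(1,3)<D(2,l)$ for all $l\ge3$;
\item[(B)] $D(1,3)=D(2,3)$ and $D(1,4)<D(2,4)$;
\item[(C)] $D(1,3)=D(2,4)$, $D(1,4)<D(2,3)$ and $U_2(1,4)>v(D(1,4))$;
\item[(D)] $D(1,3)=D(2,4)$, $D(1,4)<D(2,3)$ and $U_2(1,4)\le v(D(1,4))$.
\end{itemize}
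We say that $i$ {\it dominates} $j$ if, after renumbering, they are as in a row of this table.
\begin{center}
\begin{tabular}{c|c|c|c|c|l}
case&$j$&$i$&$\pi$&plain sets&mark\\ \hline
(A)&2&1&$(12)$&$\{1,2\}$&one particle of type 3\\
(B)&2&1&$(12)$&$\{1,2,3\}$&one particle of type 4\\
(C)&2&1&$(12)(34)$&$\{1,2\},\ \{2,4\}$&one particle of type 4\\
(D)&1&2&$(12)(34)$&$\{1,2,3\}$&two particles, of types 1 and 4,\\
&&&&&at a distance in $(D(1,4),D(2,3)]$
\end{tabular}
\end{center}
In every row $\pi(j)=i$, each plain set contains $j$, and $D(\pi k,\pi l)\le D(k,l)$ whenever $k,l$ lie in one plain set.

Consider an admissible configuration with type $j$ at infinity. Call an external contour $\g$ {\it plain} if the types occurring in $V(\g)$ lie in one plain set. The sets $V(\g)$ of different external contours are more than $b$ apart. So inspection of the table gives:
\begin{itemize}
\item[(P)] {\sl If all external contours are plain, then applying $\pi$ to the types gives an admissible configuration that contains no mark.}
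\end{itemize}

\head{Lemma 3.1.} {\sl {\rm(a)} Any two stable types are exchanged by a permutation preserving $\Dm$. Hence $Z(W):=Z_i(W)$ is the same for all $i\in\St^*$.

{\rm(b)} Every unstable type is dominated by a stable one.}

\head{Proof.} (a) Two stable types have equal lists; call them 1 and 2. If $D(1,l)=D(2,l)$ for all $l\ge3$, use $(12)$. Otherwise $D(1,3)=D(2,4)$ and $D(1,4)=D(2,3)$, and we use $(12)(34)$.

(b) Let $\Dm$ be non-exceptional, $1\in\St$ and $2\notin\St$. In case (D), comparison of the lists of 1 and 4 would give $D(1,2)\le D(3,4)$, and so \eqref{exc}. Hence 1 dominates 2.

Now assume \eqref{exc}. Then 2 dominates 1 by (D). If $D(1,2)=D(3,4)$, the symmetry $(14)(23)$ shows that 3 dominates 4. Let $D(1,2)<D(3,4)$. Then $D(2,1)$ is less than both $D(4,1)$ and $D(4,3)$, so 2 dominates 4 by (A). Also $2\succ3$. Case (D) requires that the diameter joining the two types is not the largest in the smaller list, whereas $D(2,3)$ is the largest in the list of 2. So 2 dominates 3.\endpf

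\head{3.2. The cost of impurities.} Fix a type $j$. A {\it profile} is a family of closed sets $A_1,\dots,A_q\subset\R^d$ such that ${\rm dist}(A_k,A_l)\ge D(k,l)$ for $k\neq l$ and $A_j$ has bounded complement. Its {\it void} is $F=\R^d\setminus\bigcup_kA_k$.

\head{Lemma 3.2.} {\sl {\rm(a)} For each $r_0\in(0,a)$ there is $\delta>0$ with the following property. If $p\in A_k$, $k\ne j$, and some $A_l$ with $l\ne j$ has a point at distance $\ge r_0$ from $p$, then $\vol F\ge v(D(j,k))+\delta$.

{\rm(b)} If exactly three sets $A_j,A_k,A_l$ are non-empty and $D(k,l)\ge\max\{D(j,k),D(j,l)\}$, then $\vol F\ge U_j(k,l)$.}

\head{Proof.} Put $D=D(j,k)$. A ray starting in $A_k$ passes through a sequence of types ending with $j$. At each change of type it crosses a void gap at least as long as the corresponding diameter. By \eqref{tri}, it meets $F$ in length at least $D$.

(a) The function $\min(s,D)^{d-1}$ is non-decreasing. So its integral over a subset of $(0,\infty)$ of length $\ge D$ is at least $D^d/d$. In polar coordinates around $p$ this gives
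\begin{equation}\label{ray}
\int_F\min\big\{1,(D/|x-p|)^{d-1}\big\}\,dx\ge v(D).
\end{equation}
Let $p'\in A_l$ be a point of $\bigcup_{m\ne j}A_m$ farthest from $p$, and let $r=|p'-p|$. Then $r+D(j,l)\ge D+\beta$, where $\beta>0$ is the minimum of $r_0$ and the slacks in \eqref{tri}. Points within distance $<D(j,l)$ of $p'$ and at distance $>r$ from $p$ are void. Thus $F$ contains a ball of radius $\beta/4$ at distance $\ge D+\beta/2$ from $p$. On this ball the integrand in \eqref{ray} is bounded away from 1, which proves (a).

(b) Take $p\in A_k$ and $p'\in A_l$. Let $B$ and $B'$ be the open balls around them, of radii $D(j,k)$ and $D(j,l)$. Then $B\subset F\cup A_k$. For any line, either its chord in $B$ is void, or the line meets $A_k$ and hence meets $F$ in length $\ge 2D$. In both cases its void length is at least the length of the chord. The same holds for $B'$. On lines in a fixed direction orthogonal to $p'-p$, one of the two chords contains the other. By Fubini's theorem, $\vol F\ge\vol(B\cup B')$. The latter is at least $U_j(k,l)$, since $|p-p'|\ge D(k,l)$.\endpf

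\bigskip
In a sea of type $j$, particles of other types are called {\it impurities}. The {\it halo} $H(\omega)$ of a set $\omega$ of impurities is the union of the balls of radius $D(j,k)$ around its particles, $k$ being the type of the particle. Let $\lambda$ be the unnormalized Poisson measure, with weight $z^n\,dp_1\cdots dp_n/n!$ for $n$ particles of each type. On single-type configurations in a cell we have $\nu=t\lambda$. Also $te^z=1+o(1)$ and $te^z>1$.

\head{Lemma 3.3.} {\sl Let $Q$ be a fixed cube of blocks, and let $j,k$ be distinct.

{\rm(a)} The $\rho_j^Q$-measure of the event that block $0$ contains a particle of type $k$ is at most $(1+o(1))\,z\ell^d\,e^{-zv(D(j,k))}$.

{\rm(b)} If $l\ne j,k$ and $D(k,l)\ge\max\{D(j,k),D(j,l)\}$, then the $\rho_j^Q$-measure of the event that the set of impurity types is $\{k,l\}$ is at most $e^{-zU_j(k,l)+o(z)}$.}

\head{Proof.} Let $\mathcal O$ be a set of admissible impurity configurations in $Q$. Integrating over the particles of type $j$ in $Q^+\setminus H(\omega)$ gives
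\begin{equation}\label{halo}
\rho_j^Q(\omega\in\mathcal O)\le(1+o(1))\int_{\mathcal O}e^{-z\,\vol H(\omega)}\,\lambda(d\omega).
\end{equation}
Divide $Q$ into closed cubes of a small diameter $h$. For $m\ne j$, let $A_m$ be the union of those containing a particle of type $m$. Let $A_j$ be the closure of $\R^d\setminus H(\omega)$. After dilation by $(1-2h/a)^{-1}$ these sets form a profile. Before dilation, the void has volume $\vol H(\omega)-\sum_{m\ne j}\vol A_m$.

The configurations $\omega$ with given $(A_m)_{m\ne j}$ have $\lambda$-measure at most $\exp(z\sum_{m\ne j}\vol A_m)$, and the number of such families does not depend on $z$. Let $z\to\infty$ and then $h\to0$. We find that \eqref{halo} is at most $e^{-zV+o(z)}$ whenever all the resulting profiles have voids of volume $\ge V$. Lemma 3.2(b) now gives (b).

For (a), put $D=D(j,k)$. There is $\alpha>0$ such that two balls of radius $D$ with centres $r\le D$ apart cover a volume $\ge v(D)+\alpha r$. Since $d\ge2$, we can choose $r_0<a$ with $v(r)\le\alpha r/2$ for $r\le r_0$. Let $p$ be a particle of type $k$ in block 0. By Lemma 3.2(a), configurations with an impurity at distance $\ge r_0$ from $p$ contribute at most $e^{-z(v(D)+\delta)+o(z)}$. In the remaining configurations all impurities have type $k$. Integrate over $p$, over the farthest impurity $p+y$ if there is one, and over the other impurities. The result is at most
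$$z\ell^de^{-zv(D)}\Big(1+z\int_{|y|<r_0}e^{zv(|y|)-z\alpha|y|}\,dy\Big)=z\ell^de^{-zv(D)}\big(1+O(z^{1-d})\big).$$
This proves (a).\endpf

\head{3.3. Marked blocks.} Let $i$ dominate $j$. The {\it rim} of a block consists of its cells at distance $\le b$ from its boundary. A block is {\it marked} if
\begin{itemize}\setlength{\itemsep}{0pt}
\item its configuration is admissible and all cells of its rim have type $i$;
\item its particles of types other than $i$ form a mark and lie at distance $\ge3b$ from its boundary.
\end{itemize}
Let $\eta$ be the measure of this event under the product of $\nu$ over the cells of the block. A marked block has an empty cell, so $\eta\le\eps$.

For a domain $\La$, let $T$ be the set of blocks in $\La$ that are $i$-full or marked. Such a block interacts with other blocks only through its rim, and the rim does not interact with the mark. Being $i$-full has measure 1. Consequently,
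\begin{equation}\label{iid}
\begin{array}{l}
\hbox{\sl under $\mu_i^\La$, given $T$, the blocks of $T$ are marked}\\
\hbox{\sl independently, each with probability $\eta/(1+\eta)$.}
\end{array}
\end{equation}
Define shift-invariant weights by
$$w(\g)=\begin{cases}\rho_{j,\g}(\g\hbox{ is not plain}),&\g\hbox{ small},\\ \eps^{|\g|},&\g\hbox{ large}.\end{cases}$$

\head{Lemma 3.4.} {\sl For large $z$, the sum of $w(\g)$ over all $\g$ with root $0$ is at most $\frac34\eta$.}

\head{Proof.} Integrating over the particles of type $i$ gives $\eta\ge\int e^{-z\,\vol H}d\lambda$. Here the integral is over the allowed positions of the mark, and $H$ is its halo in a sea of type $i$. For a one-particle mark of type $l$ we get
\begin{equation}\label{eta1}
\eta\ge\tfrac34\,z\ell^d\,e^{-zv(D(1,l))}.
\end{equation}
In case (D), put $c=D(1,4)$, and let $\kappa$ be the volume of a $(d-1)$-dimensional ball of radius $c$. Both balls of the halo have radius $\le c$. So a mark whose particles are $r$ apart has $\vol H\le U_2(1,4)+\kappa(r-c)\le v(c)+\kappa(r-c)$. The sphere of radius $c$ has area $\varsigma>2\kappa$. Hence, for large $z$,
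\begin{equation}\label{eta2}
\eta\ge z^2(\ell-8b)^d\,\varsigma\int_c^{D(2,3)}e^{-z(v(c)+\kappa(r-c))}\,dr\ge\tfrac32\,z\ell^d\,e^{-zv(c)}.
\end{equation}
In all cases $\eta\ge e^{-Mz}$ for large $z$. By \eqref{count}, large contours contribute $o(\eta)$.

Let $Q$ be the cube of $(2M+1)^d$ blocks centred at 0. If $\g$ is small and $0\in V(\g)$, then $\rho_{j,\g}$ is the restriction of $\rho_j^Q$ to the event that $\g$ is the only external contour. These events are disjoint. Shifting a block that contains type $k$ to the origin, we obtain
$$\sum_{\g\ \rm small,\ root\ 0}\rho_{j,\g}(\hbox{type $k$ occurs})\le\rho_j^Q(\hbox{type $k$ occurs in block }0).$$
We can therefore apply Lemma 3.3 to the non-plain small contours.

In case (A) some type $l\ge3$ occurs, and $D(2,l)>D(1,3)$. In case (B) type 4 occurs, and $D(2,4)>D(1,4)$. By \eqref{eta1}, the contribution is $o(\eta)$ in both cases.

In case (C), either type 3 occurs, and $D(2,3)>D(1,4)$, or the set of impurity types is $\{1,4\}$. For the second possibility, use Lemma 3.3(a) with $k=1$ if $D(2,1)>D(1,4)$. Otherwise use Lemma 3.3(b) and $U_2(1,4)>v(D(1,4))$. The contribution is again $o(\eta)$.

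In case (D) type 4 occurs. By \eqref{eta2}, the contribution is at most $(\frac23+o(1))\eta$.\endpf

\section{Unrestricted partition functions and pure phases}

We now prove the main inequality and use it to construct the measures $\mu_i$. From here on $z$ is large.

\head{4.1. Stable types maximize the partition function.} For each unstable type fix a dominating stable type. Let $\theta$ be the least of the corresponding numbers $\eta/10$, or $\theta=1$ if all types are stable.

A hole is {\it stable} if its label is. A block is {\it exposed} if it lies neither in a stable hole nor in $V(\g)$ for a small contour $\g$. Let $N(A)$ be the number of exposed blocks in $A$. The factor $e^{\theta N}$ below is needed only in Section 5.

\head{Proposition 4.1.} {\sl {\rm(a)} For every domain $\La$ and every unstable type $j$,
$$Z_j(\La)\le\int e^{\theta N(\La)}\,d\rho_j^\La\le Z(\La).$$

{\rm(b)} For every finite connected set $\g$ of blocks and every type $j$,
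$$\int e^{\theta N(V(\g))}\,d\rho_{j,\g}\le\eps^{|\g|}Z(J(\g)).$$}

\head{Proof.} We first deduce (b) from (a) for the domains $I^\circ$, where $I$ is a hole of $\g$. At most $3^d|\g|$ blocks touch $\g$, including its own. So the holes can be labelled in at most $q^{3^d|\g|}$ ways, and these blocks contribute at most $e^{3^d|\g|}$ to $e^{\theta N}$.

Fix the labels and drop the constraints involving particles in $\g$. Each block of $\g$ has an empty cell, so it contributes at most $\ell^dt(q+1)^{\ell^d}$. A hole $I$ with label $m$ carries the measure $\rho_m^{I^\circ}$. If $m$ is stable, $I$ has no exposed blocks and contributes $Z(I^\circ)$. If $m$ is unstable, it contributes at most $Z(I^\circ)$ by (a), because an exposed block of $I^\circ$ remains exposed when everything outside $I$ is replaced by type $m$. Now \eqref{prod} gives (b).

We prove (a) by induction on $|\La|$, the empty domain being trivial. By the first part, we may use (b) for all $\g\subset\La$. Let $i$ be the stable type dominating $j$.

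Given a configuration, let $\G$ be the set of its external contours that are large or not plain. Put $V(\G)=\bigcup_{\g\in\G}V(\g)$ and $J=\bigcup_{\g\in\G}J(\g)$. Let $E$ be the set of blocks of $\La$ that do not touch $V(\G)$.

Fix $\G$. All blocks outside $E\cup V(\G)$ are $j$-full. So by \eqref{prod} we may integrate separately over $E$ and over each $V(\g)$. The latter integral is at most $w(\g)Z_i(J(\g))$. For large $\g$ this is (b). For small $\g$ it holds because $N(V(\g))=0$ and $Z_i\ge1$.

The configuration of $\rho_j^E$ has only small plain external contours. In particular, every exposed block outside $V(\G)$ is $j$-full. Apply $\pi$ to this configuration. By (P), we obtain a configuration of $\rho_i^E$ without marks, and this map is injective and preserves the measure. Next, write each factor $Z_i(J(\g))$ as an integral over $\rho_i^{J(\g)}$. By \eqref{prod}, the parts combine into a configuration of $\rho_i^{E\cup J}$, which is a restriction of $\rho_i^\La$.

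In this configuration the blocks of every $\g\in\G$ are $i$-full, and no block outside $V(\G)$ is marked. The formerly exposed blocks of $\La\setminus V(\G)$ belong to $T$. Write $\G\subset T$ if $\g\subset T$ for all $\g\in\G$. Then the contribution of $\G$ to the integral in (a) is at most
$$\prod_{\g\in\G}w(\g)\int{\bf 1}\big(\G\subset T,\ \hbox{no block of $T\setminus V(\G)$ is marked}\big)\,e^{\theta|T\setminus V(\G)|}\,d\rho_i^\La .$$
Put $u=e^\theta/(1+\eta)$. Conditioning on $T$, using \eqref{iid} and summing over $\G$, we get
$$\int e^{\theta N(\La)}d\rho_j^\La\le\int\Phi(T)\,d\rho_i^\La,\qquad\Phi(T):=\sum_{\G\subset T}u^{|T\setminus V(\G)|}\prod_{\g\in\G}w(\g).$$
Here $\G$ runs over all collections of connected sets with pairwise disjoint $V(\g)$.

It remains to show that
\begin{equation}\label{kraft}
\Phi(T)\le1\qquad\hbox{for every finite set $T$ of blocks.}
\end{equation}
We have $\Phi(\varnothing)=1$. Otherwise let $x$ be the lexicographically first block of $T$. If $x\in V(\g)$ and $\g\subset T$, then $x$ is the root of $\g$. Therefore
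$$\Phi(T)\le u\,\Phi(T\setminus\{x\})+\sum_{\g\ {\rm with\ root}\ x}w(\g)\,\Phi(T\setminus V(\g)).$$
By induction on $|T|$ and Lemma 3.4, the right side is at most $e^{\eta/10}/(1+\eta)+\frac34\eta$. This is less than 1 because $\eta$ is small.\endpf

\head{4.2. Construction of the pure phases.} Let $i$ be stable, and let $W$ be a domain or a cube of cells. In both cases the holes of all contours lie in $W$ under $\mu_i^W$. Let $\g_1,\dots,\g_m$ be distinct, and let $E$ be $W$ minus the blocks touching $\bigcup_kV(\g_k)$. By \eqref{prod} and Proposition 4.1(b),
\begin{equation}\label{peierls}
\mu_i^W(\g_1,\dots,\g_m\hbox{ are external contours})\le\prod_k\eps^{|\g_k|}.
\end{equation}
Indeed, if the event is possible, its $\rho_i^W$-measure is at most $Z(E)\prod_k\eps^{|\g_k|}Z(J(\g_k))$, and $Z(E)\prod_kZ(J(\g_k))=Z(E\cup\bigcup_kJ(\g_k))\le Z(W)$.

For a finite set $A$ of blocks, let $A^{(n)}$ be its $n$-neighbourhood in the sup-metric of $\Z^d$.

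\head{Lemma 4.2.} {\sl Let $n\ge1$, and let $W,W'\supset A^{(n)}$ be domains or cubes of cells. Let $f$ depend on the configuration in $A$, and $g$ on the configuration outside $A^{(n)}$, with $|f|,|g|\le1$. Then}
$$\big|\mu_i^W(fg)-\mu_i^{W'}(f)\,\mu_i^W(g)\big|\le2|A|e^{-n}.$$

\head{Proof.} Sample $\s$ from $\mu_i^W$ and, independently, $\s'$ from $\mu_i^{W'}$. Let $B$ be the union of the sets $V(\g)$ over the contours of both configurations. Let $C$ be the union of $A$ and the components of $B$ touching $A$. Outside $B$ both configurations are $i$-full, and $C$ does not touch $B\setminus C$.

On the event $C\subset A^{(n-1)}$, exchange $\s$ and $\s'$ in $C^+$. Every impurity is exchanged or kept together with all particles within distance $b$ of it, so admissibility is preserved. The contours in $C$ are exchanged and the others are kept, so $B$ and $C$ do not change. Since $C^+\subset W\cap W'$, the exchange is a measure-preserving involution of this event. It reverses the sign of $(f(\s)-f(\s'))g(\s)$, which therefore has integral zero over the event.

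On the complementary event there are distinct $\g_1,\dots,\g_m$, each an external contour of $\s$ or $\s'$, such that $V(\g_1)$ touches $A$, each $V(\g_{k+1})$ touches $V(\g_k)$, and $\sum_k|\g_k|\ge n$. At most $(|\g|+2)^d\le3^{d|\g|}$ blocks touch $V(\g)$. By \eqref{peierls}, the probability of this event is at most
$$3^d|A|\,e^{-n}\sum_{m\ge1}\Big(\sum_{\g:\ 0\in V(\g)}2\,(3^de\,\eps)^{|\g|}\Big)^m .$$
By \eqref{count}, this is at most $|A|e^{-n}$ for large $z$.\endpf

\head{Proof of Theorem 1.1(I), for shifts in $\ell\Z^d$.} Take $g=1$ in Lemma 4.2. As $W\nearrow\R^d$, the measures $\mu_i^W$ converge in total variation on every bounded set, to a limit $\mu_i$ that does not depend on the sequence. Hence $\mu_i$ is $\ell\Z^d$-invariant. It is a DLR measure because $\mu_i^W$ satisfies the DLR equations inside $W$ and the interaction has finite range.

For local $g$, the lemma gives $|\mu_i(fg)-\mu_i(f)\mu_i(g)|\le2|A|e^{-n}$. This is exponential mixing, and it implies ergodicity under $\ell\Z^d$. By \eqref{peierls} and \eqref{count}, a given block is $i$-full with $\mu_i$-probability $1-O(e^{-z})$. In particular, the $\mu_i$ are distinct.\endpf

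\section{Arbitrary boundary conditions}

Changing the boundary condition in a cube costs at most an exponential of its surface area, whereas Proposition 4.1 charges for every exposed block. We use this to finish the proof. In this section $z$ is fixed and large.

\head{5.1. Every DLR measure has large stable regions.}

\head{Lemma 5.1.} {\sl Let $\mu$ be a DLR measure and $n>M$. There are a cube $Q$ of $n^d$ blocks and a convex combination $\mu'$ of the $\mu_i$, $i\in\St^*$, such that
$$|\mu(f)-\mu'(f)|\le 2/n+2n^de^{-n}$$
for every $f$ that depends on the configuration in $Q$ and satisfies $|f|\le1$.}

\head{Proof.} Let $\La$ be a cube of $L^d$ blocks, with $L$ a multiple of $5n$. Let $m$ be the number of cells in $\La\setminus\La^\circ$; it is of order $L^{d-1}$. Given a sample $\s$ of $\mu$, form $\hat\s$ by keeping $\s$ in $\La^\circ$, emptying $\La\setminus\La^\circ$, and filling the cells outside $\La$ according to $\nu_1$. Let $N$ be the number of exposed blocks of $\hat\s$ in $\La$.

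Let $\rho={\bf 1}_{\rm admissible}\,\nu^{\otimes\La^\circ}$, with no boundary condition, and let $Z_0$ be its total mass. Under any boundary condition outside $\La$, the partition function in $\La$ is at least $t^mZ_0$, as we see by leaving $\La\setminus\La^\circ$ empty. By the DLR equation, the law of $\s$ in $\La^\circ$ is therefore at most $((q+t)/t)^m\rho/Z_0$.

The configuration $\hat\s$ has a single external contour $\g$, and $V(\g)=\La$. Proposition 4.1(b) and \eqref{count} give
$$t^m\int e^{\theta N}d\rho\le\sum_{\g:\ V(\g)=\La}\eps^{|\g|}Z(J(\g))\le Z(\La^\circ)\le Z_0 .$$
Thus $\mu(e^{\theta N})\le((q+t)/t^2)^m$. By Jensen's inequality, $\mu(N)$ is at most a constant times $L^{d-1}$.

Divide $\La$ into cubes of side $5n$ blocks. If $L$ is large, one of them, $Q'$, contains an exposed block with probability at most $1/n$. Let $Q$ be its central cube of side $n$ blocks.

Suppose $Q'$ has no exposed block. Then it is covered by stable holes and by sets $V(\g)$ with $\g$ small. These sets are nested or non-touching, so one of them contains $Q'$. It must be a stable hole, since $n>M$.

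Consider the event that the largest stable hole of $\hat\s$ containing $Q'$ is a given set $I$, with label $i$. A contour that has a hole containing $I$ lies outside $I$, and the blocks touching that contour lie outside $I^\circ$. So this event is the intersection of an event depending on $\s$ outside $I$ with the event that $I\setminus I^\circ$ is $i$-full. Particles outside $I$ do not interact with $(I^\circ)^+$. By the DLR equation in $I$, conditionally on this event the configuration in $I^\circ$ has the same law as under $\mu_i^{I^\circ}$.

Finally, $I^\circ\supset Q^{(n)}$, so Lemma 4.2 gives $|\mu_i^{I^\circ}(f)-\mu_i(f)|\le2n^de^{-n}$. Summing over $I$ and $i$ proves the lemma.\endpf

\head{5.2. Shift-invariance and the proof of Theorem 1.1(II).} Suppose that a DLR measure $\mu$ and all the $\mu_i$ are invariant under a common full-rank lattice. For large $n$, the cube $Q$ of Lemma 5.1 contains a lattice translate of any given bounded set. So the estimate of the lemma applies to any given local $f$ with $|f|\le1$, once $n$ is large. Choose a subsequence along which the coefficients of $\mu'$ converge. It follows that $\mu$ is a convex combination of the $\mu_i$.

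Apply this first with the lattice $\ell\Z^d$ and with $\mu$ an arbitrary shift of $\mu_i$. Being $\ell\Z^d$-ergodic, $\mu$ equals some $\mu_k$. Any translate of a block is covered by $2^d$ blocks. So under $\mu$, block 0 contains no type other than $i$ with probability $1-O(e^{-z})$, uniformly in the shift. Hence $k=i$. Thus $\mu_i$ is invariant under all shifts of $\R^d$, which completes the proof of (I).

The first paragraph now applies to every shift-periodic DLR measure. This proves (II).\endpf

\end{document}
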